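\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\ul}{\underline}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}

\begin{document}

\begin{center}
{\huge\bf A short proof of the normal form\\[2mm]
along an orbit of a convex Hamiltonian.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

A property of Hamiltonian systems on a cotangent bundle is generic in the
sense of Ma\~n\'e when it can be obtained by adding a generic potential.
To prove such a property for periodic orbits, one has to know how a potential
acts on the linearized flow, see \cite{O08,RR,LRR,B24}. The computation is
best done in coordinates adapted to a piece of the orbit, which play the role
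that Fermi coordinates have for geodesics.

Coordinates of this kind were proposed in \cite[Lemma C.1]{FR} and used in
\cite{RR}. Aslani and Bernard showed in \cite{AB} that this lemma claims too
much. They proved a corrected normal form, and they identified a mixed second
derivative which cannot be removed. Their construction takes the required
equalities one at a time. It uses a flow box, and its last step destroys one
of the equalities and then restores it, with the help of a Lyapunov matrix
equation and of a further differential equation. The obstruction is a separate
argument, which deals in turn with two types of transformations. In
\cite[Section 2]{AB2} the same authors extend the construction to non-convex
Hamiltonians and dispense with the Lyapunov equation, but the scheme is
unchanged. A different normal form, also based on a flow box, is given in
\cite{AZ} for sub-Riemannian Hamiltonians.

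In this note we derive the whole theorem of \cite{AB}, obstruction included,
from one application of the chain rule. Once the orbit is straightened, a
single change of coordinates gives all the remaining equalities. It is
explicit up to the solution of one linear differential equation. No flow box
and no Taylor expansion of the Hamiltonian is needed.

\section{Introduction.}

The problem is local, and the base will be $\Rm^{1+d}$. As in \cite{AB}, we
split the variables as $q=(q_0,q_*)$ and $p=(p_0,p_*)$, where $q_*$ and $p_*$
have $d$ components, and $e_0$ is the first basis vector or covector. Vectors,
such as $\partial_pH$, are columns, and momenta are rows.

A local symplectic diffeomorphism $\psi$ is \textit{fibered} if it covers a
local diffeomorphism of the base, which we denote by $\chi^{-1}$. Any
diffeomorphism covering $\chi^{-1}$ can be written
$(\chi(q),p)\mapsto(q,\alpha(q,p)+p\,d\chi_q)$. The Liouville forms of the
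source and of the target then differ by $\alpha(q,p)\,dq$, and the map is
symplectic exactly when this form is closed. Near a point or a segment of the
base, the fibered symplectic diffeomorphisms are therefore the maps
$$
\psi_{\chi,u}:\ (\chi(q),p)\longmapsto (q,\,du_q+p\,d\chi_q),
$$
where $u$ is a smooth function of $q$. They are affine in the fibers, hence
they preserve convexity in $p$. We call $\psi_{\chi,u}$ \textit{homogeneous}
if $du=0$, and \textit{admissible} if $\chi(te_0)=te_0$ for all $t$ in the
time interval under consideration. Underlined letters refer to the coordinates
before a transformation, and plain letters to those after it.

\begin{thm}[Aslani and Bernard \cite{AB}]\label{thm}
Let $\ul H:T^*\Rm^{1+d}\to\Rm$ be smooth, with $\partial^2_{pp}\ul H$
everywhere positive definite, and let $(\ul Q(t),\ul P(t))$ be an orbit with
$\dot{\ul Q}(0)\neq0$. One can find $\delta>0$ and a smooth local fibered
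symplectic diffeomorphism $\psi$ for which $H=\ul H\circ\psi$ and
$(Q,P)=\psi^{-1}(\ul Q,\ul P)$ have the following properties for
$t\in[0,\delta]$:
\begin{align}
Q(t)&=te_0,\label{Q}\\
P(t)&=0,\label{P}\\
\partial^2_{p_0p_*}H(te_0,0)&=0,\label{m}\\
\partial^2_{qp_*}H(te_0,0)&=0,\label{C}\\
\partial^2_{p_*p_*}H(te_0,0)&=Id.\label{A}
\end{align}
Moreover, if $\partial^2_{q_*p_0}H(te_0,0)$ is not identically zero, then no
admissible change of coordinates preserving these equalities makes it
identically zero.
\end{thm}

The situation of the last sentence does occur: the Hamiltonian
$H=(1+q_1)p_0+|p|^2/2$ and its orbit $(te_0,0)$ satisfy \eqref{Q} to \eqref{A},
and $\partial^2_{q_1p_0}H=1$.

The idea of the proof is the following. The matrix
$\partial^2_{p_*p_*}\ul H$ is a time-dependent metric in the directions
transverse to the orbit, and the linearization of the vector field
$q\mapsto\partial_p\ul H(q,du_q)$ transports these directions. We choose $u$
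\textit{first}, in such a way that this transport preserves the metric. This
condition is solved by an explicit formula. A transported orthonormal frame
then gives \eqref{C} and \eqref{A} together.

The straightening of the orbit and the shear which gives \eqref{m} are taken
from \cite{AB}. Linear changes of $q_*$ and functions $u$ quadratic in $q_*$
are also the tools of \cite{AB,AB2}. What differs here is the order in which
they are chosen, and the use of one transformation rule for both halves of the
theorem. Our formula for the Hessian of $u$ is a transverse version of the
classical formula for the canonical connection of a Hamiltonian, and the frame
is an analogue of the canonical frames of Jacobi curves, see \cite{AG,Ag}.
We use no result from that theory.

\section{Proof of the Normal Form.}\label{sec-proof}

\step{proof of \eqref{Q} and \eqref{P}.}
Let $F$ be a matrix whose $d$ columns complete $\dot{\ul Q}(0)$ to a basis.
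Taking for $\chi$ the local inverse of $q\mapsto\ul Q(q_0)+Fq_*$, and $u=0$,
we get \eqref{Q}. In the resulting coordinates, the function
$u(q)=\int_0^{q_0}\ul P_0(s)\,ds+\ul P_*(q_0)q_*$ satisfies
$du_{te_0}=\ul P(t)$, so that $\psi_{id,u}$ gives \eqref{P}. Both equalities
hold for all $t$ near $0$. \qed

\medskip
From now on $(te_0,0)$ is an orbit, and in particular
$\partial_pH(te_0,0)=e_0$. Let $G(t)=\partial^2_{pp}H(te_0,0)$, and let $W(t)$
be the Jacobian matrix of $q\mapsto\partial_pH(q,0)$ at $te_0$. An admissible
map $\psi_{\chi,u}$ preserves \eqref{Q}, and it preserves \eqref{P} if and only
if $du_{te_0}=0$. For such a map, let $J(t)=d\chi_{te_0}$ and let $U(t)$ be the
Hessian of $u$ at $te_0$. Differentiating in $t$ the identities
$\partial_pH(te_0,0)=e_0$, $\chi(te_0)=te_0$ and $du_{te_0}=0$, we find
$We_0=0$, $Je_0=e_0$ and $Ue_0=0$. In blocks of sizes $1$ and $d$, we can thus
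write
$$
G=\begin{bmatrix}*&m^T\\ m&A\end{bmatrix},\quad
W=\begin{bmatrix}0&b\\ 0&C\end{bmatrix},\quad
J=\begin{bmatrix}1&l\\ 0&N\end{bmatrix},\quad
U=\begin{bmatrix}0&0\\ 0&S\end{bmatrix},
$$
with $A$ positive definite, $N$ invertible and $S$ symmetric. The equalities
\eqref{m}, \eqref{C}, \eqref{A} read $m=0$, $C=0$, $A=Id$, and
$b=\partial^2_{q_*p_0}H(te_0,0)$.

\begin{lem}\label{lem}
Let $\ul H$ satisfy \eqref{Q} and \eqref{P}, and let $\psi_{\chi,u}$ be
admissible and preserve \eqref{P}. Set $X=\ul C+\ul AS$. The blocks of
$H=\ul H\circ\psi_{\chi,u}$ are given by
\begin{align}
m&=N(\ul m+\ul A\,l^T), & A&=N\ul AN^T,\label{ruleG}\\
CN&=N'+NX, & bN&=\ul b+\ul m^TS+l'+lX.\label{ruleW}
\end{align}
\end{lem}

\noindent\textsc{Proof.}
We differentiate the identity $H(\chi(q),p)=\ul H(q,du_q+p\,d\chi_q)$. Two
derivatives in $p$ at $(te_0,0)$ give $G=J\ul GJ^T$, whose second block row is
\eqref{ruleG}. One derivative in $p$ at $p=0$ gives
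$$
\partial_pH(\chi(q),0)=d\chi_q\,\partial_p\ul H(q,du_q).
$$
We differentiate this in $q$ at $te_0$, where $\partial_p\ul H(q,du_q)=e_0$.
The derivative of the factor $d\chi_q$ contributes
$d^2\chi_{te_0}(\cdot,e_0)=J'(t)$, hence
$$
WJ=J'+J(\ul W+\ul GU).
$$
The second block column of this equality is \eqref{ruleW}. \qed

\step{proof of \eqref{m}, \eqref{C} and \eqref{A}.}
We set
$$
l=-\ul m^T\ul A^{-1},\qquad
S=\tfrac12\,\ul A^{-1}\big(\ul A'-\ul C\,\ul A-\ul A\,\ul C^T\big)\ul A^{-1}.
$$
The matrix $S$ is symmetric, and $X=\ul C+\ul AS$ satisfies
$X\ul A+\ul AX^T=\ul A'$. Let $N(t)$ be the solution of the linear equation
$$
N'=-NX,\qquad N(0)=\ul A(0)^{-1/2},
$$
and let
$$
\chi(q)=\big(q_0+l(q_0)q_*,\,N(q_0)q_*\big),\qquad
u(q)=\tfrac12\,q_*^TS(q_0)q_*.
$$
Since $N(0)$ is invertible, $\chi$ is a diffeomorphism near $0$. For small
$\delta$, the map $\psi_{\chi,u}$ is admissible, it preserves \eqref{P}, and
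its blocks are the chosen $l$, $N$ and $S$. The lemma gives $m=0$, $C=0$ and
$$
A'=N\big(\ul A'-X\ul A-\ul AX^T\big)N^T=0,
$$
so that $A(t)=A(0)=Id$. \qed

\step{proof of the last statement.}
Suppose that \eqref{Q}, \eqref{P} and \eqref{m} hold on $[0,\delta]$ both
before and after an admissible change of coordinates. As $m=\ul m=0$, the first
equality in \eqref{ruleG} forces $l\equiv0$. The second equality in
\eqref{ruleW} then reduces to $bN=\ul b$. Therefore $b(t)\neq0$ whenever
$\ul b(t)\neq0$. \qed

\medskip
Theorem \ref{thm} is proved. The construction works as soon as $\ul A(0)$ is
invertible, if one chooses $N(0)$ so that $N(0)\ul A(0)N(0)^T$ is a diagonal
matrix $D$ with entries $\pm1$. It then gives $A=D$, which is the non-convex
normal form of \cite[Theorem 5]{AB2}.

\section{The Homogeneous case.}

This section is a complement, and plays no part in the proof above. For
homogeneous Hamiltonians, a normal form equivalent to \cite[Lemma 3.1]{LN} is
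obtained in \cite[Section 3]{AB} by homogeneous transformations only. Lemma
\ref{lem} gives it too, with the normalization of $\partial^2_{p_*p_*}H$ in
addition, because $u$ can be absorbed in the first component of $\chi$.

\begin{prop}
Assume that, off the zero section, $\ul H$ is smooth, positive, and positively
homogeneous of degree $k$ in $p$, and that $\partial^2_{pp}(\ul H^2)$ is
positive definite. Given an orbit off the zero section, there are $c\neq0$ and
a homogeneous local change of coordinates after which, for small $t$, the orbit
is $(te_0,ce_0)$ and
$$
\partial^2_{p_0p_*}H=0,\qquad \partial^2_{qp}H=0,\qquad
\partial^2_{p_*p_*}H=Id\qquad\text{at }(te_0,ce_0).
$$
\end{prop}

\noindent\textsc{Proof.}
We have $k\ne0$, since $\ul H^2$ cannot be constant on rays. By Euler's
relation, $\ul P\,\dot{\ul Q}=k\ul H(\ul Q,\ul P)$ is a nonzero constant $c$.
Let the columns of $F(t)$ be a smooth basis of $\ker\ul P(t)$. After the
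homogeneous transformation defined by the local inverse of
$q\mapsto\ul Q(q_0)+F(q_0)q_*$, the orbit is $(te_0,ce_0)$. We keep the
notation $\ul H$ in these coordinates.

The Hamiltonian $\ul K(q,p)=\ul H(q,ce_0+p)$ has the orbit $(te_0,0)$; consider
its blocks. The functions $\partial_{p_*}\ul H$ and $\partial_q\ul H$ are
homogeneous and vanish at $(te_0,ce_0)$, so Euler's relation gives $\ul m=0$
and $\ul b=0$. At the same points,
$\partial^2_{p_*p_*}(\ul H^2)=2\ul H\,\ul A$, so $\ul A$ is positive definite.
Define $l=0$, $S$, $N$ and $u$ from $\ul K$ as in Section \ref{sec-proof}, but
take
$$
\chi(q)=\big(q_0+u(q)/c,\,N(q_0)q_*\big).
$$
The extra term vanishes on the axis together with its differential, so it does
not change $J$. By Lemma \ref{lem}, $K=\ul K\circ\psi_{\chi,u}$ has $m=0$,
$C=0$, $A=Id$ and $b=0$. Finally, $ce_0\,d\chi_q=ce_0+du_q$, hence
$$
K(\chi(q),p)=\ul H\big(q,(ce_0+p)\,d\chi_q\big)=H(\chi(q),ce_0+p),
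$$
where $H=\ul H\circ\psi_{\chi,0}$. This $H$ has the required properties. \qed

\end{document}
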